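\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{\indent Theorem}[section]
\newtheorem{lemma}{\indent Lemma}[section]
\newtheorem{definition}{\indent Definition}[section]
\newtheorem{remark}{\indent Remark}[section]

\begin{document}

\title{\LARGE Sharp and Smooth Traveling Waves of a Degenerate Diffusion
Equation with Delay: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xu, Ji, Mei and Yin showed that the porous medium equation with a delayed,
non-monotone birth term has a sharp traveling wave, and smooth traveling waves
of all large speeds, whatever the size of the delay.
We give a short and self-contained proof.
Both kinds of waves come from one shooting lemma for strictly positive
solutions, followed by the Arzel\`a--Ascoli theorem.
No singular initial value problem, delayed phase plane or fixed point
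construction is needed.
The same estimates give explicit bounds for the speeds, the nonexistence of slow
waves, and the regularity of the sharp edge.
\end{abstract}

\section{Introduction}

The subject of this paper is the existence of traveling waves
$u(t,x)=\phi(x+ct)$ for the equation
\begin{equation}\label{eq-main}
\frac{\partial u}{\partial t}=D\Delta u^m-d(u)+b(u(t-r,x)),
\qquad x\in\mathbb R,\ t>0,
\end{equation}
where $m>1$, $D>0$ and $r\ge0$.
In population dynamics $u$ is the density of adults, $r$ is the time needed to
mature, and $b$ and $d$ account for births and deaths.
A typical case is Nicholson's model, $b(u)=pue^{-au}$ and $d(u)=\delta u$.
The diffusivity vanishes at $u=0$, so a wave can be \emph{sharp}, that is, equal
to zero on a half-line.
The function $b$ is not monotone, so there is no comparison principle when
$r>0$, and a wave need not converge at $+\infty$.

For linear diffusion the theory of delayed waves begins with Schaaf
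\cite{Schaaf}.
Ma \cite{Ma} treated non-monotone birth functions by means of two auxiliary
monotone equations.
Trofimchuk, Tkachenko and Trofimchuk \cite{TTT} described the leading edge and
the oscillations of the waves for unimodal $b$.
For degenerate diffusion without delay, sharp waves go back to Aronson
\cite{Aronson} and to de Pablo and V\'azquez \cite{PV}.
Delay and degeneracy were combined by Huang, Jin, Mei and Yin \cite{HJMY} for
small $r$, and by Xu, Ji, Mei and Yin \cite{X18} for monotone $b$.

The general unimodal case is due to Xu, Ji, Mei and Yin \cite{X}, whose arXiv
version we follow in all numbering and comparisons.
Their central result is that a sharp wave exists for every delay.
Their proof solves a singular initial value problem at the edge and then varies
$c$.
Small and large speeds are analyzed in a phase plane where the delay becomes a
nonlocal functional.
The continuous dependence of the singular solution on $c$ is taken from
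\cite{X20}, and the lower bound at $+\infty$ is a separate permanence lemma.
The papers \cite{X20,X22} on monotone $b$ build on the same construction.
Smooth waves are obtained in \cite{X} by an unrelated method: Schauder's
theorem is combined with a solvability result for degenerate elliptic equations
on $\mathbb R$, and with the comparison principle and monotone waves of
\cite{X18}.

We keep from \cite{X} the idea of shooting in $c$, and make two changes.
First, we shoot from a small \emph{positive} level and send that level to zero
only at the end.
Every initial value problem is then regular, and a single integration controls
the edge uniformly.
Second, we replace ``decay to zero'' by the condition
$$
\phi'(t)<0,\qquad b(\phi(s))>d(\phi(t))\quad\text{for all }s\in[t-cr,t].
$$
This condition is open, it persists once it holds, and it is tested where
$\phi>0$.
A bounded solution that avoids it automatically has both the required leading
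edge and the required lower bound.
Smooth waves are obtained from the same lemmas by varying the initial slope in
place of $c$.

Several ingredients are not new.
Shooting between two disjoint open sets is classical \cite{HM}, and Kwong and
Ou \cite{KO} used shooting for the delayed Fisher equation.
For monotone $b$, it is shown in \cite{X20} that a solution which turns back
below the positive equilibrium goes on decreasing.
Lemmas \ref{le-descent}--\ref{le-shape} contain a version of this fact for
unimodal $b$, and are also related to the results for $m=1$ in \cite{TTT}.
Positive initial data appear in \cite{X22} as a way to construct the singular
local solution, the limit being taken before the shooting.
Lemma \ref{le-fast} is a form of the usual Fisher--KPP slope barrier, and the
pressure used in Section 5 is standard \cite{Vazquez}.

Section 2 contains the statements.
In Section 3 we set up the shooting method and construct the smooth waves.
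Section 4 excludes small speeds, and Section 5 constructs the sharp wave.

\section{Main results}

Writing $t$ for the wave variable, the profile of a wave with speed $c>0$
solves
\begin{equation}\label{eq-tw}
c\phi'(t)=D(\phi^m)''(t)-d(\phi(t))+b(\phi(t-cr)),\qquad t\in\mathbb R.
\end{equation}
The hypotheses are those of \cite{X}:
\begin{itemize}
\item[(H1)] $d\in C^2([0,+\infty))$, $d(0)=0$, and $d'>0$, $d''\ge0$ on
$(0,+\infty)$.
\item[(H2)] $b\in C^1([0,+\infty))$ is nonnegative, and its only positive local
extremum is a global maximum at $s_M$. Moreover $b(0)=0$, $b'(0)>d'(0)$, and
for some $\kappa>0$ we have $b(\kappa)=d(\kappa)$, $b'(\kappa)<d'(\kappa)$ and
$d(s)<b(s)\le b'(0)s$ on $(0,\kappa)$.
\end{itemize}
As in \cite{X}, we consider the non-monotone case $s_M<\kappa$; for the other
case see Remark \ref{re-mono}. Put
$$
L=b'(0),\quad f=b-d,\quad M=b(s_M),\quad \zeta_2=d^{-1}(M),\quad
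\theta=b(\zeta_2),
$$
and define $\zeta_1\in(0,s_M)$ by $b(\zeta_1)=\theta$.
Then $\zeta_1<\kappa<\zeta_2$ and $d(\zeta_1)<\theta<b(\kappa)$.
Also $f>0$ on $(0,\kappa)$ and $f<0$ on $(\kappa,+\infty)$.
Since $M\le Ls_M<L\kappa$, we have
\begin{equation}\label{eq-lin}
0\le b(s),\,d(s)\le\min\{Ls,M\},\qquad 0\le s\le\zeta_2.
\end{equation}
Unimodality will be used in the following form: on any compact interval, $b$
attains its minimum at an endpoint.

\begin{definition}[\cite{X}]\label{de-tw}
A semi-wavefront is a bounded function $\phi\ge0$, with
$\phi,\phi^m\in W^{1,1}_{\rm loc}(\mathbb R)$, such that
\\ \indent
{\rm(i)} \eqref{eq-tw} holds in the sense of distributions;
\\ \indent
{\rm(ii)} $\phi(-\infty)=0$ and $\liminf_{t\to+\infty}\phi(t)>0$;
\\ \indent
{\rm(iii)} $\phi$ is nondecreasing on a maximal interval $(-\infty,t_0)$, called
the leading edge, and either $t_0=+\infty$ or $\phi(t_0)>\kappa$.

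It is smooth if $\phi>0$ on $\mathbb R$.
It is sharp if, after a translation, $\phi(t)=0$ for $t\le0$ and $\phi(t)>0$
for $t>0$.
A sharp semi-wavefront is of $C^1$ type if $\phi''\in L^1_{\rm loc}(\mathbb R)$.
\end{definition}

The waves constructed below satisfy
\begin{equation}\label{eq-perm}
\zeta_1\le\liminf_{t\to+\infty}\phi(t)\le\limsup_{t\to+\infty}\phi(t)\le\zeta_2.
\end{equation}
Their speeds are described by the two constants
\begin{equation}\label{eq-speeds}
\dot c=\frac1{1+rL}\Big(\frac{Dm}{\kappa}\int_0^\kappa s^{m-2}f(s)\,ds\Big)^{1/2},
\qquad
\hat c=2m\sqrt{DL\zeta_2^{m-1}}.
\end{equation}
From $0<f(s)\le Ls$ on $(0,\kappa)$ we get $0<\dot c<\hat c$.

The next four statements correspond to Theorems 2.1--2.4 of \cite{X}.
The main one is Theorem \ref{th-sharp}.

\begin{theorem}[Existence of smooth waves]\label{th-smooth}
For every $c>\hat c$ there is a smooth semi-wavefront satisfying
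\eqref{eq-perm}.
Let $\lambda>0$ be the root of $Le^{-\lambda cr}=c\lambda+d'(0)$.
The wave can be chosen so that
\begin{equation}\label{eq-tail}
|\phi(t)-C_1e^{\lambda t}|\le C_2e^{\Lambda t},\qquad t<0,
\end{equation}
for some $C_1,C_2>0$ and $\Lambda>\lambda$, if and only if
\begin{equation}\label{eq-holder}
b(s)=Ls+O(s^{1+\alpha})\quad\text{as }s\to0^+,\quad\text{for some }\alpha>0.
\end{equation}
\end{theorem}

\begin{theorem}[Non-existence of waves]\label{th-non}
There is no semi-wavefront with speed $0<c<\dot c$.
As $r\to+\infty$, $\dot c=(\mu_0+o(1))/r$ with $\mu_0>0$ independent of $r$.
\end{theorem}

\begin{theorem}[Existence of sharp waves]\label{th-sharp}
For all $m>1$, $D>0$ and $r\ge0$ there is a speed $c_0\in[\dot c,\hat c]$ at
which \eqref{eq-tw} has a sharp semi-wavefront $\phi$.
It vanishes for $t\le0$, satisfies \eqref{eq-perm}, and for some $C_2>0$
\begin{equation}\label{eq-edge}
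\Big|\phi(t)-\Big(\frac{(m-1)c_0}{Dm}\,t\Big)^{\frac1{m-1}}\Big|
\le C_2\,t^{\frac m{m-1}},\qquad 0<t<1.
\end{equation}
\end{theorem}

\begin{theorem}[Regularity of sharp waves]\label{th-reg}
A sharp semi-wavefront is of $C^1$ type if and only if $1<m<2$.
\end{theorem}

\begin{remark}
In \cite{X} the expansion \eqref{eq-tail} is stated without \eqref{eq-holder}.
That condition holds whenever $b$ is $C^2$ near $0$, but it does not follow
from {\rm(H2)}, which allows $b(s)=Ls(1+1/\log s)$ for small $s>0$.
Theorem \ref{th-smooth} gives \eqref{eq-tail} in every case in which it is
true. No other assertion uses \eqref{eq-holder}.
\end{remark}

\begin{remark}
The oscillation criteria in Theorems 2.5 and 2.6 of \cite{X} concern the
behavior of a given semi-wavefront near $\kappa$.
They do not depend on how the wave is constructed, and we do not reprove them.
\end{remark}

\section{Existence of traveling wave solutions}

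Let $h=cr$ and write \eqref{eq-tw} as
\begin{equation}\label{eq-sys}
\psi=D(\phi^m)',\qquad (\psi-c\phi)'=d(\phi(t))-b(\phi(t-h)).
\end{equation}
If a solution has a finite limit $\ell$ at $+\infty$ or at $-\infty$, then
\begin{equation}\label{eq-limit}
f(\ell)=0.
\end{equation}
Otherwise $\psi$ would tend to $+\infty$ or to $-\infty$, and $\phi^m$ would be
unbounded.

Prescribe a continuous nondecreasing history $\phi\ge0$ on $(-\infty,a]$ with
$0<\phi(a)<\zeta_1$, and a value $\psi(a)\ge0$.
Solve \eqref{eq-sys} forward on the maximal interval $[a,T)$ on which the
solution exists with $\phi>0$.
We call the result a \emph{trial solution}; derivatives at $a$ are taken from
the right.
For $\phi>0$ we have $\phi'=\psi/(Dm\phi^{m-1})$, so \eqref{eq-sys} is a locally
Lipschitz delay system for $(\phi,\psi)$ which is affine in $\psi$.
We use only the basic theory of such systems \cite[Chapter 2]{HV}:
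the solution exists and is unique; it depends continuously on $c$ and
$\psi(a)$, uniformly on compact subintervals of $[a,T)$; and $T=+\infty$ if
$\phi$ stays between two positive constants on $[a,T)$.

\begin{definition}
A trial solution rises if it exceeds $\zeta_2$ somewhere.
It falls if, for some $t\in[a,T)$,
\begin{equation}\label{eq-fall}
\phi'(t)<0\quad\text{and}\quad b(\phi(s))>d(\phi(t))
\ \text{ for all }s\in[t-h,t].
\end{equation}
It is admissible if it neither rises nor falls.
\end{definition}

\begin{lemma}\label{le-descent}
Let $\phi$ be a trial solution and $a\le\tau<t<T$.
Suppose that $b(\phi(s))\ge d(\phi(\tau))$ for $s\in[\tau-h,\tau]$, that $\phi$
is nonincreasing on $[\tau,t]$, and that $\phi(t)<\phi(\tau)$.
Then $b(\phi(s))>d(\phi(t))$ for all $s\in[\tau-h,t]$.
\end{lemma}
{\it\bfseries Proof.}
For $s\le\tau$ this holds because $d$ is strictly increasing.
The hypothesis at $s=\tau$ gives $\phi(\tau)\le\kappa$.
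Hence $0<\phi(t)<\kappa$, and the inequality holds at $s=t$.
For $\tau<s<t$ it follows by unimodality.
$\hfill\Box$

\begin{lemma}[Shooting]\label{le-shoot}
A falling solution has $T<+\infty$.
Fix a history, and let $c>0$ and $\psi(a)\ge0$ depend continuously on a
parameter in an interval.
If one member of this family falls and one rises, then some member is
admissible.
\end{lemma}
{\it\bfseries Proof.}
Suppose that \eqref{eq-fall} holds at $\tau$.
As long as $\psi$ remains negative, Lemma \ref{le-descent} and \eqref{eq-sys}
give $\psi'<0$.
Thus $D(\phi^m)'=\psi\le\psi(\tau)<0$ on $[\tau,T)$, and $T<+\infty$.

A rising solution has a point $\tau$ with $\phi(\tau)>\zeta_2$ and
$\psi(\tau)>0$.
As long as $\psi$ remains positive we have $d(\phi)>M$, and so $\psi'>0$.
Thus $\psi>0$ on $[\tau,T)$.

Hence no solution both falls and rises.
Both properties are open in the parameter, by continuous dependence.
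An interval is not the union of two disjoint nonempty open subsets.
$\hfill\Box$

\begin{lemma}[Leading edge and permanence]\label{le-shape}
Let $\phi$ be a trial solution which does not fall, and let $(-\infty,t_0)$,
$a\le t_0\le T$, be the maximal interval on which it is nondecreasing.
\\ \indent
{\rm(i)} If $t_0=T$, then either $\phi$ rises, or $T=+\infty$ and
$\phi(+\infty)=\kappa$.
\\ \indent
{\rm(ii)} If $t_0<T$, then $\phi(t_0)>\kappa$.
\\ \indent
{\rm(iii)} If $t_0<T$ and $\phi$ is admissible, then $T=+\infty$ and
$\phi>\zeta_1$ on $[t_0,+\infty)$.
\end{lemma}
{\it\bfseries Proof.}
(i) If $\phi$ does not rise, it stays in $[\phi(a),\zeta_2]$ after time $a$.
So $T=+\infty$, and \eqref{eq-limit} applies.

(ii) Put $\ell=\phi(t_0)$.
We have $\psi(t_0)\ge0$, while $\psi$ is negative at points arbitrarily close to
$t_0$ on the right.
Hence $\psi(t_0)=0$ and $\psi'(t_0)\le0$, which gives
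\begin{equation}\label{eq-turn}
b(\phi(t_0-h))\ge d(\ell).
\end{equation}
Suppose that $\ell\le\kappa$.
Then $b(\ell)\ge d(\ell)$, and by unimodality $b(\phi)\ge d(\ell)$ on
$[t_0-h,t_0]$.
Moreover $b(\phi(t-h))\ge d(\ell)$ for $t\in I=[t_0,t_0+\varepsilon]$ if
$\varepsilon$ is small.
For $h>0$ this has just been shown.
For $h=0$ it follows by continuity, because then $\ell\ne\kappa$: otherwise
$(\phi,\psi)$ would stay at the equilibrium $(\kappa,0)$.

Let $X=\max_I(\phi-\ell)\ge0$. Integrating \eqref{eq-sys} gives
$$
\psi(t)\le c(\phi(t)-\ell)+\int_{t_0}^t\big(d(\phi(s))-d(\ell)\big)\,ds,
\qquad t\in I.
$$
So $\phi'\le CX$ on $I$, with $C$ independent of small $\varepsilon$, and
therefore $X\le C\varepsilon X$.
Taking $C\varepsilon<1$ we get $X=0$, and then $\phi'\le0$ on $I$.
Choose $t\in I$ with $\phi'(t)<0$.
Lemma \ref{le-descent} with $\tau=t_0$ yields \eqref{eq-fall}, a contradiction.

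(iii) By \eqref{eq-turn} and (ii), $b(\phi(t_0-h))>d(\kappa)>\theta$.
Hence $\phi>\zeta_1$ on $[t_0-h,t_0]$.
Suppose that $\phi$ returns to $\zeta_1$, for the first time at $\tau>t_0$.
Since $d(\zeta_1)<\theta$, there is $t\in(t_0,\tau)$ close to $\tau$ with
$\phi'(t)<0$ and $d(\phi(t))<\theta$.
On $[t-h,t]$ we have $\zeta_1\le\phi\le\zeta_2$, and so $b(\phi)\ge\theta$.
This is \eqref{eq-fall} again.
Thus $\zeta_1<\phi\le\zeta_2$ on $[t_0,T)$, and $T=+\infty$.
$\hfill\Box$

\medskip
In particular, a trial solution is admissible if and only if $T=+\infty$ and
$\phi\le\zeta_2$. In that case
\begin{equation}\label{eq-order}
\min\{\phi(s),\zeta_1\}\le\phi(t)\le\zeta_2\qquad\text{whenever }s\le t.
\end{equation}

\begin{lemma}[Large speeds]\label{le-fast}
Let $c>\hat c$ and $K=2L/c$.
If a trial solution is nondecreasing up to a time $\tau\ge a$ at which
$\phi'(\tau)\ge K\phi(\tau)$, then it rises.
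\end{lemma}
{\it\bfseries Proof.}
Suppose that $\phi\le\zeta_2$, and let $y=\phi'/\phi$, so that $\psi=Dm\phi^my$.
As long as $\phi$ is nondecreasing we have $b(\phi(t-h))\le L\phi(t)$, and
\eqref{eq-sys} gives
$$
Dm\phi^{m-1}y'\ge cy-L-Dm^2\zeta_2^{m-1}y^2 .
$$
At $y=K$ the right side equals $L(1-\hat c^2/c^2)>0$.
Hence $y\ge K$ on $[\tau,T)$.
Then $T=+\infty$ and $\phi$ grows exponentially, a contradiction.
$\hfill\Box$

\begin{lemma}[Passage to the limit]\label{le-limit}
Let $\phi_n$ be admissible, with starting times $a_n$ and speeds $c_n\to c>0$.
Suppose that either $a_n\to-\infty$, or $a_n=0$ and
$(\phi_n(0),\psi_n(0))\to(0,0)$.
Then a subsequence converges locally uniformly on $\mathbb R$ to a solution
$\phi$ of \eqref{eq-tw}.
If $\phi$ takes a value in $(0,\zeta_1)$, then it is a semi-wavefront satisfying
\eqref{eq-perm} and \eqref{eq-order}.
\end{lemma}
{\it\bfseries Proof.}
On $[a_n,+\infty)$ the function $v_n=\psi_n-c_n\phi_n$ satisfies $|v_n'|\le M$.
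By the mean value theorem, each unit interval there contains a point with
$|\psi_n|\le D\zeta_2^m$.
So $v_n$ and $\phi_n^m$ are bounded and Lipschitz on $[a_n,+\infty)$, uniformly
in $n$.
Apply the Arzel\`a--Ascoli theorem and pass to the limit in the integrated form
of \eqref{eq-sys}.
When $a_n=0$, the limit has $\phi=0$ on $(-\infty,0]$ and $\psi(0)=0$, and we put
$\psi=0$ for $t<0$.
In both cases $\phi^m\in C^1(\mathbb R)$, and \eqref{eq-sys} and
\eqref{eq-order} hold on $\mathbb R$.

Let $0<\phi(a)<\zeta_1$.
By \eqref{eq-order}, $\phi$ is nondecreasing on $(-\infty,a]$ and stays in
$[\phi(a),\zeta_2]$ afterwards.
So $\phi(-\infty)=0$ by \eqref{eq-limit}, and $\phi$ is itself an admissible
trial solution starting at $a$.
Lemma \ref{le-shape} gives \eqref{eq-perm} and Definition \ref{de-tw}(iii).
Finally, $\phi$ is $C^2$ on the interval $\{\phi>0\}$, and is continuous and
monotone near its left endpoint if that is finite.
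Hence $\phi\in W^{1,1}_{\rm loc}(\mathbb R)$.
$\hfill\Box$

\medskip
{\it\bfseries Proof of Theorem \ref{th-smooth}.}
\emph{Existence.}
Fix $c>\hat c$ and note that $\lambda\le L/c<K$.
Start at $a=-n$ with the history $e^{\lambda t}$ and the slope
$\phi'(-n)=p\,\phi(-n)$, where $0\le p\le K$.
For $p=K$ the solution rises by Lemma \ref{le-fast}.
For large $n$,
$$
\min_{[-n-h,-n]}b(\phi)-d(\phi(-n))
=b(e^{-\lambda(n+h)})-d(e^{-\lambda n})=(c\lambda+o(1))e^{-\lambda n}>0 .
$$
So for $p=0$ we have $\psi'(-n)<0$, and \eqref{eq-fall} holds just after $-n$.
Lemma \ref{le-shoot} gives an admissible $\phi_n$.
By Lemma \ref{le-fast}, $0\le\phi_n'\le K\phi_n$ on its leading edge, which
contains $\{\phi_n<\zeta_1\}$.

Translate each $\phi_n$ so that its value at $0$ lies in a fixed interval
$[\eta_1,\eta_2]\subset(0,\zeta_1)$.
The translates are at least $\eta_1e^{Kt}$ for $t\le0$ and at least $\eta_1$ for
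$t\ge0$.
Their starting values tend to zero, so their starting times tend to $-\infty$.
Lemma \ref{le-limit} now gives a positive semi-wavefront satisfying
\eqref{eq-perm}.

\emph{Sufficiency of \eqref{eq-holder}.}
We may take $\alpha\le\min\{1,m-1\}$.
Return to the untranslated $\phi_n$.
Put $w=\phi_n$ for $t<-n$ and $w=\phi_n-\psi_n/c$ for $t\ge-n$, and let
$V=e^{-\lambda t}w-1$.
Consider an interval $J=(-\infty,t_1]$, $t_1\ge-n$, on which
$\phi_n\le2e^{\lambda t}<\zeta_1$.
On $[-n,t_1]$ we have $0\le\psi_n\le DmK\phi_n^m$ and
$cw'=b(\phi_n(t-h))-d(\phi_n)$.
By \eqref{eq-holder} and the equation for $\lambda$, it follows that on
$[-n,t_1]$
$$
|w-\phi_n|\le Be^{(1+\alpha)\lambda t},\qquad
\big|V'(t)-\mu\big(V(t-h)-V(t)\big)\big|\le Be^{\alpha\lambda t},
$$
where $\mu=Le^{-\lambda h}/c$, and $B>0$ is independent of $n$ and $t_1$.

Let $A=B+B/(\alpha\lambda)$. Then $|V|<Ae^{\alpha\lambda t}$ for $t\le-n$.
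At a first point of equality in $J$ we would have $|V(t-h)|\le|V(t)|$, and hence
$|V|'\le Be^{\alpha\lambda t}<(Ae^{\alpha\lambda t})'$, which is impossible.
Therefore
\begin{equation}\label{eq-V}
|e^{-\lambda t}\phi_n(t)-1|\le(A+B)e^{\alpha\lambda t},\qquad t\in J.
\end{equation}
Fix $\sigma$ with $2e^{\lambda\sigma}<\zeta_1$ and
$(A+B)e^{\alpha\lambda\sigma}\le1/2$, and let $-n<\sigma$.
By \eqref{eq-V}, $\phi_n$ cannot reach $2e^{\lambda t}$ at a first time
$t_1\le\sigma$. So \eqref{eq-V} holds on $(-\infty,\sigma]$.
We may thus use the translates $\phi_n(\cdot+\sigma)$ in the existence proof,
and their limit satisfies \eqref{eq-tail} with $\Lambda=(1+\alpha)\lambda$.

\emph{Necessity of \eqref{eq-holder}.}
Assume \eqref{eq-tail}.
Let $g(s)=Ls-b(s)\ge0$ and $z(t)=C_1e^{\lambda t}$, and define $\beta>0$ by
$(1+\beta)\lambda=\min\{\Lambda,2\lambda,m\lambda\}$.
Since $cz'=Lz(t-h)-d'(0)z$, equation \eqref{eq-tw} gives
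$$
g(z(t-h))=D(\phi^m)''-c(\phi-z)'+O(e^{(1+\beta)\lambda t}),\qquad t\to-\infty.
$$
Test this against translates of a fixed nonnegative $C_0^\infty$ function equal
to $1$ on $[0,1]$, and integrate by parts.
We obtain $\int_t^{t+1}g(z(s))\,ds=O(e^{(1+\beta)\lambda t})$, that is,
$\int_x^{e^\lambda x}g(s)\,ds=O(x^{2+\beta})$ as $x\to0^+$.
Near $0$ we have $|g'|\le1$ and $g(x)=o(x)$, so the last integral is at least
$g(x)^2/2$.
Hence $g(x)=O(x^{1+\beta/2})$.
$\hfill\Box$

\section{Nonexistence of traveling wave solutions}

Small speeds are excluded by the function
$$
E(t)=c\phi(t)-\psi(t)+\int_{t-h}^tb(\phi(s))\,ds,
$$
which is the flux of adults and juveniles together in the moving frame.
By \eqref{eq-sys} its derivative contains no delay: $E'=f(\phi)$.

\begin{lemma}[Small speeds]\label{le-slow}
Let $\phi$ be continuous and nondecreasing on $(-\infty,\tau]$ with values in
$[0,\kappa]$, and let it be a positive solution of \eqref{eq-sys} on $[a,\tau]$.
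If $E(a)\ge0$, then
$$
Dm\int_{\phi(a)}^{\phi(\tau)}s^{m-2}f(s)\,ds\le c^2(1+rL)^2\kappa .
$$
\end{lemma}
{\it\bfseries Proof.}
Put $\gamma=c(1+rL)$.
On $[a,\tau]$ both $E$ and $\psi$ are nonnegative, and $E+\psi\le\gamma\phi$ by
\eqref{eq-lin}. Hence
$$
Dm\phi^{m-2}f(\phi)\phi'=\frac{\psi}{\phi}\,E'\le\gamma E'.
$$
Integrate over $[a,\tau]$ and use $E(\tau)\le\gamma\kappa$.
$\hfill\Box$

\medskip
{\it\bfseries Proof of Theorem \ref{th-non}.}
Let $\phi$ be a semi-wavefront.
By \eqref{eq-sys}, the functions $\psi-c\phi$, $\phi^m$ and $E$ are $C^1$ on
$\mathbb R$.
Since $\phi(-\infty)=0$, there are $t_k\to-\infty$ with $\psi(t_k)\to0$, and
thus $E(t_k)\to0$.
As $E'=f(\phi)$, we have $E\ge0$ on the part of the leading edge where
$\phi\le\kappa$.
By Definition \ref{de-tw} and \eqref{eq-limit}, $\phi$ takes every value in
$(0,\kappa)$ there.
Letting $\phi(a)\to0$ and $\phi(\tau)\to\kappa$ in Lemma \ref{le-slow} gives
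$c\ge\dot c$.
The behavior of $\dot c$ for large $r$ is read off from \eqref{eq-speeds}.
$\hfill\Box$

\section{Existence of sharp waves}

Near the edge we use the pressure $P=\frac{Dm}{m-1}\phi^{m-1}$, for which
$P'=\psi/\phi$.
The following estimate does not depend on the size of $\phi(0)$.

\begin{lemma}[Edge estimate]\label{le-edge}
Let $\phi$ be continuous and nondecreasing on $(-\infty,\tau]$ with values in
$[0,\zeta_2]$, and positive on $(0,\tau]$.
If \eqref{eq-sys} holds on $[0,\tau]$ and $\psi(0)=c\phi(0)$, then
$$
|P'(t)-c|\le Lt,\qquad 0<t\le\tau.
$$
\end{lemma}
{\it\bfseries Proof.}
We have $\psi(t)-c\phi(t)=\int_0^t\big(d(\phi(s))-b(\phi(s-h))\big)\,ds$.
Both terms of the integrand lie in $[0,L\phi(t)]$ by \eqref{eq-lin}.
Divide by $\phi(t)$.
$\hfill\Box$

\medskip
{\it\bfseries Proof of Theorem \ref{th-sharp}.}
For $0<\delta<\zeta_1$ and $c>0$, take the trial solution with
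$$
\phi\equiv\delta\ \text{ on }(-\infty,0],\qquad \psi(0)=c\delta .
$$
For fixed $c>\hat c$ it rises when $\delta$ is small.
This follows from Lemma \ref{le-fast}, because
$\phi'(0)/\phi(0)=c/(Dm\delta^{m-1})\to+\infty$ as $\delta\to0$.

For fixed $c<\dot c$ it falls when $\delta$ is small.
Indeed, if it does not fall, then by Lemma \ref{le-shape} it takes every value
in $[\delta,\kappa)$ on its leading edge.
Since $E(0)=hb(\delta)\ge0$, Lemma \ref{le-slow} gives
$Dm\int_\delta^\kappa s^{m-2}f(s)\,ds\le c^2(1+rL)^2\kappa$, which is false for
small $\delta$.

For each large $n$, choose $\delta_n<1/n$ such that the solution falls at
$c=\dot c-1/n$ and rises at $c=\hat c+1/n$.
Lemma \ref{le-shoot} gives an admissible $\phi_n$ with a speed $c_n$ between
these two values.
If its leading edge ends at a finite $t_0$, then $P_n'(t_0)=0$, and Lemma
\ref{le-edge} forces $t_0\ge c_n/L$.
Hence that lemma applies on $[0,c_n/L]$, where it gives
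$$
|P_n(t)-P_n(0)-c_nt|\le Lt^2/2 .
$$
Along a subsequence $c_n\to c_0\in[\dot c,\hat c]$, and $\phi_n\to\phi$ as in
Lemma \ref{le-limit}.
The limit vanishes for $t\le0$ and satisfies
\begin{equation}\label{eq-P}
\Big|\frac{Dm}{m-1}\phi^{m-1}(t)-c_0t\Big|\le\frac L2t^2\le\frac{c_0}2t,
\qquad 0\le t\le c_0/L.
\end{equation}
So $0<\phi(t)<\zeta_1$ for all small $t>0$.
By Lemma \ref{le-limit}, $\phi$ is a semi-wavefront, it satisfies
\eqref{eq-perm}, and it is positive on $(0,+\infty)$.
Taking the $(m-1)$-th root in \eqref{eq-P} gives \eqref{eq-edge} for
$t\le c_0/L$.
Since $\phi$ is bounded, \eqref{eq-edge} holds on all of $(0,1)$ after enlarging
$C_2$.
$\hfill\Box$

\begin{remark}\label{re-mono}
The two existence proofs also cover $s_M\ge\kappa$.
Replace $b(s)$ by $b(\min\{s,\kappa\})$, and take $M=d(\kappa)$,
$\zeta_2=\kappa$ and $\zeta_1=\kappa/2$.
The constant $\theta$ is used only in Lemma \ref{le-shape}{\rm(iii)}, and that
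case is now excluded by {\rm(ii)}.
The resulting waves are nondecreasing and tend to $\kappa$.
\end{remark}

{\it\bfseries Proof of Theorem \ref{th-reg}.}
Place the edge at $0$.
As in Section 4, $\psi$ is continuous, so $\psi(0)=0$ and Lemma \ref{le-edge}
applies for small $\tau$.
Thus $P'=c+O(t)$ and $P\sim ct$ as $t\to0^+$.
Since $\phi'=P'\phi^{2-m}/(Dm)$, we have $\phi'(0^+)=0$ exactly when $m<2$.
For $m\ge2$ this rules out $\phi''\in L^1_{\rm loc}(\mathbb R)$.

Let $1<m<2$. From $\phi'/\phi=P'/((m-1)P)=O(1/t)$ and \eqref{eq-sys},
$$
P''=(c-P')\frac{\phi'}{\phi}+\frac{d(\phi(t))-b(\phi(t-h))}{\phi(t)}=O(1).
$$
As $\phi$ is a constant multiple of $P^{1/(m-1)}$, we get
$\phi''=O(t^{\frac1{m-1}-2})$, which is integrable at $0^+$.
Together with the continuity of $\phi'$, this shows that
$\phi''\in L^1_{\rm loc}(\mathbb R)$.
$\hfill\Box$

\end{document}
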